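\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakm}{\mathfrak{m}}
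\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\dist}{dist}
\let\div\relax
\DeclareMathOperator{\div}{div}

\title{Effective faithful tropicalization of symmetric powers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every line bundle of degree at least $2g+(100d)^2$ on a non-Archimedean curve of genus $g$ has a basis of sections whose Pl\"ucker coordinates faithfully tropicalize the skeleton of the $d$-th symmetric power. This answers a question of Brandt and Ulirsch with a bound that is optimal up to an additive term depending only on $d$. If the sections may be linearly dependent, it suffices that the line bundle is $d$-very ample in the sense of the Baker--Norine rank, and the sharp degree bound is $2g+d$. For tropically general line bundles on trivalent Mumford curves we obtain a faithful basis in degree $g+O_d(\sqrt{g\log g})$.
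\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $K$ that is complete for a non-trivial non-Archimedean valuation $\val$. Its valuation ring is $R$, with maximal ideal $\frakm$ and residue field $k$ of any characteristic. Fix a smooth projective connected curve $X$ of genus $g$ over $K$ and an integer $d\geq 1$. Let $\Gamma\subseteq X^{an}$ be the skeleton of a semistable model, with retraction $\tau\colon X^{an}\rightarrow\Gamma$. By \cite[Theorem A]{BU} (see also \cite{Shen}), the space $\Gamma_d$ of effective divisors of degree $d$ on $\Gamma$ is a skeleton of the symmetric power $X_d$.

A family $s=(s_1,\ldots,s_\sigma)$ of global sections of a line bundle $L$ defines a rational map $X_d\dashrightarrow\Gr(d,\sigma)$. Its Pl\"ucker coordinates at $p_1+\cdots+p_d$ are the maximal minors of the matrix $\big(s_i(p_j)\big)$. Let $\mathcal I$ be the set of $d$-element subsets of $\{1,\ldots,\sigma\}$ that index linearly independent sections. The valuations of the corresponding minors give a piecewise affine map
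\begin{equation*}
\Phi_s\colon\Gamma_d\longrightarrow \R^{\mathcal I}/\R(1,\ldots,1) \ .
\end{equation*}
We call $s$ \emph{faithful} on $\Gamma_d$ if $\Phi_s$ is injective and unimodular. Here unimodular means that, on every maximal domain of linearity, the linear part of $\Phi_s$ is a split injection of lattices.

Brandt and Ulirsch prove that $\Gamma_d$ has a faithful tropicalization by suitable rational functions \cite[Theorem E]{BU}. Since their construction is not effective, they ask for conditions under which a \emph{basis} of $H^0(X,L)$ is faithful \cite[Question 7.1]{BU}. Our main result gives a condition on the degree alone.

\begin{maintheorem}\label{thm_basis}
Let $\Gamma$ be the minimal skeleton of $X$. If
\begin{equation*}
\deg L\geq 2g+(100d)^2 \ ,
\end{equation*}
then $H^0(X,L)$ has a basis that is faithful on $\Gamma_d$.
\end{maintheorem}

For all $g\geq2$ and all $d$ the conclusion can fail in degree $2g+d-2$ (Proposition~\ref{prop_sharp}). So the dependence on $g$ is best possible. We do not determine the optimal term in $d$, and we have not tried to optimize the constant.

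\subsection*{Tropical very ampleness}
The map $X_d\rightarrow\Gr\big(d,h^0(L)\big)$ is an embedding when $L$ is $d$-very ample \cite{CG}, i.e.\ when $h^0\big(\omega_X\otimes L^{-1}(E)\big)=h^1(L)$ for all effective divisors $E$ of degree $d+1$. This does not imply the existence of a faithful family, even for $d=1$ \cite[Proposition 1.6]{KY}. It is suggested in \cite{BU} that the right hypothesis should be a tropical counterpart of this notion. We propose the following one.

Let $K_\Gamma$ be the canonical divisor of the vertex-weighted graph $\Gamma$, and let $r_\Gamma$ be the Baker--Norine rank on the underlying metric graph. We say that $L$ is \emph{tropically $d$-very ample} if
\begin{equation*}
r_\Gamma\big(K_\Gamma-\tau_\ast L+E\big)<h^1(X,L)\qquad\text{for all }E\in\Gamma_{d+1} \ .
\end{equation*}
By the specialization lemma \cite{Baker}, such a line bundle is $d$-very ample.

\begin{maintheorem}\label{thm_criterion}
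Let $\Gamma$ be any skeleton of $X$. If $L$ is tropically $d$-very ample, then some finite family of sections of $L$ is faithful on $\Gamma_d$.
\end{maintheorem}

We say that $L$ is \emph{tropically general} if $\tau_\ast L$ avoids a suitable polyhedral subset of positive codimension in $\Pic_{\deg L}(\Gamma)$.

\begin{maincorollary}\label{cor_cases}
A faithful family exists in each of the following cases:
\begin{enumerate}[(i)]
\item $\deg L\geq 2g+d$;
\item $X$ is a Mumford curve and $L$ is tropically general of degree at least $g+2d+1$;
\item $L=\omega_X$ and the metric graph $\Gamma$ has divisorial gonality at least $d+2$.
\end{enumerate}
The bound in (i) is sharp for all $g\geq1$ and $d\geq 1$.
\end{maincorollary}

\subsection*{The number of sections}
A faithful basis exists if and only if there is a faithful family with at most $h^0(L)$ members (Lemma~\ref{lemma_reductions}). The minimal skeleton may have $3g-3$ edges, whereas in Theorem~\ref{thm_basis} only about $g$ sections are available. So each section has to serve many edges at once. The next result converts additional positivity into a saving of this kind.

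\begin{maintheorem}\label{thm_count}
Let $G$ be a loopless model of $\Gamma$ with $\varepsilon$ edges and let $q\geq1$ be an integer. Let $L$ be non-special and tropically $17dq$-very ample. Suppose that
\begin{enumerate}[(i)]
\item $\deg L\geq 2g+q+d$, or that
\item all vertices of $G$ have genus zero and valence at most three.
\end{enumerate}
Then there is a family of at most
\begin{equation*}
3\Big\lceil\frac{\varepsilon+1}{q}\Big\rceil\big(8d+6\lceil\log_4q\rceil+1\big)
\end{equation*}
sections of $L$ that is faithful on $\Gamma_d$.
\end{maintheorem}

Besides Theorem~\ref{thm_basis}, this yields faithful bases in degrees far below $2g$.

\begin{maincorollary}\label{cor_general}
There is an absolute constant $C$ with the following property. Let $X$ be a Mumford curve of genus $g\geq2$ with trivalent minimal skeleton $\Gamma$. If $L$ is tropically general and
\begin{equation*}
\deg L\geq g+C\sqrt{d(d+\log g)\,g} \ ,
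\end{equation*}
then $H^0(X,L)$ has a basis that is faithful on $\Gamma_d$.
\end{maincorollary}

For $d=1$ the excess over $g$ has to be of order at least $\sqrt g$ (Example~\ref{ex_tree}). In particular, the family in Theorem~\ref{thm_criterion} cannot always be chosen to be a basis.

The proof of Theorem~\ref{thm_count} treats $q$ edges at a time. The tropical Helly theorem provides one metric on $L$ over these edges that is suitable for every position of the remaining points of the divisor. For this metric we can prescribe the behavior of a section on the $q$ edges independently. An error-correcting code then allows $O(d+\log q)$ sections to tell the edges apart.

\subsection*{Complements and related works}
Faithful tropicalizations were introduced in \cite{BPR} and constructed in higher dimension in \cite{GRW}. The closest predecessor of this article is the memoir of Kawaguchi and Yamaki \cite{KY}. For $d=1$ and $g\geq 2$ they find a faithful family whenever $\deg L\geq 3g-1$. Their sections are not required to be linearly independent, so Theorem~\ref{thm_basis} goes beyond their result already for $d=1$. They also allow skeletons with infinite ends, which we do not consider. We follow them in choosing a model of $L$ by means of a divisor on $\Gamma$ and lifting sections from the special fiber. They keep $L\otimes\omega_X^{-1}$ nef on the special fiber. We instead use that reduced divisors control sections on nodal curves, as in \cite{CLM}.

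Very ample divisors on metric graphs are studied in \cite{HMY,Amini}. Without control of the degree, three rational functions suffice to tropicalize $\Gamma$ faithfully \cite[Theorem 8.2]{BR}; see also \cite{GJ}. The tent functions of Section~\ref{section_windows} and the use of a spanning tree in Section~\ref{section_count} are adapted from \cite{BR}.

\section{Pl\"ucker coordinates on the skeleton}\label{section_plucker}

All of our existence statements are trivial if $\Gamma$ is a point, so we exclude this case.

\subsection{Models}
We refer to \cite{BPRstructure} for the structure of $X^{an}$. A \emph{model} $\calX$ is always strictly semistable with skeleton $\Gamma$, and we refine it by subdividing edges whenever necessary. The component of $\calX_k$ belonging to a vertex $x$ is $C_x$, its genus is $g_x$, and $K_\Gamma$ is the multidegree of the dualizing sheaf $\omega$ of $\calX_k$. A \emph{rational function} $\varphi$ on $\Gamma$ is continuous and piecewise affine with integer slopes. The coefficient of $\div\varphi$ at a point is the sum of the \emph{incoming} slopes.

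An extension $\calL$ of $L$ to $\calX$ defines a metric on $L$. We write $\nu(s)=-\log\Vert s\Vert$ for a rational section $s$. The slope formula \cite[Theorem 2.6]{KRZB} reads
\begin{equation}\label{eq_slope}
\tau_\ast\div(s)=\mdeg\calL_k+\div\big(\nu(s)\vert_\Gamma\big) \ .
\end{equation}
If $\nu(s)(x)=0$ at a vertex $x$, the outgoing slopes of $\nu(s)$ at $x$ are the orders of the reduction of $s$ at the nodes on $C_x$. If $H^1(\calX_k,\calL_k)=0$, then $H^1(\calX,\calL)=0$ and every section of $\calL_k$ lifts to $\calL$.

\subsection{Valuations of minors}
Fix an extension $\calL$ and set $V=H^0(X,L)$. A non-zero element $w\in\bigwedge^nV$ is a section of $L^{\boxtimes n}$ on $X^n$; for $w=s_1\wedge\cdots\wedge s_n$ it is $\det\big(s_i(p_j)\big)$. Let $\Delta_w\colon\Gamma_n\rightarrow\R$ be the function induced by $-\log\Vert w\Vert$ on the skeleton $\Gamma^n$ of $X^n$. The skeleton $\Gamma_d$ is the image of $\Gamma^d$, and so
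\begin{equation*}
\Phi_s=(\Delta_I)_{I\in\mathcal I} \ ,\qquad\text{where } \Delta_I=\Delta_{\bigwedge_{i\in I}s_i} \ .
\end{equation*}

Over a product of $n$ edges we may expand $w$ in a Laurent series. Its coefficients are $K$-linear forms $\lambda_\alpha(w)$ with $\alpha\in\Z^n$, and
\begin{equation}\label{eq_gauss}
\Delta_w(t)=\min_{\alpha}\big(\val\lambda_\alpha(w)+\langle\alpha,t\rangle\big) \ .
\end{equation}
By \eqref{eq_slope} the slopes of global sections of $L$ are bounded. Hence $\alpha$ may be restricted to a finite set that depends neither on $w$ nor on the ground field. In particular $\Delta_w$ is continuous, piecewise affine, and concave on products of edges.

A family is unimodular if and only if the gradients of the functions $\Delta_I-\Delta_J$ generate $\Z^d$ on every maximal domain of linearity. For this it suffices that, on a dense subset, each coordinate $t_j$ agrees with one of finitely many functions $\Delta_I-\Delta_J+\text{const}$. Enlarging a faithful family keeps it faithful.

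\begin{lemma}\label{lemma_reductions}\hfill
\begin{enumerate}[(i)]
\item If a faithful family of $\sigma$ sections exists over an algebraically closed complete extension of $K$, then one exists over $K$.
\item If there is a faithful family of at most $h^0(L)$ sections, then there is a faithful basis.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_gauss}, faithfulness of a $\sigma$-tuple is a first-order condition in the language of valued fields, with parameters in $K$. Here the coordinates $t$ may be taken in the value group instead of $\R$, as this group is divisible and non-trivial. Thus (i) follows from the model completeness of algebraically closed non-trivially valued fields \cite{Robinson}. By \eqref{eq_gauss} again, $\Delta_w$ is unchanged by a small perturbation of $w\neq0$. For (ii) we may therefore perturb the family to a linearly independent one and extend it to a basis.
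\end{proof}

Our hypotheses are preserved by field extensions. \emph{Until the end of Section~\ref{section_count} we therefore assume that $K$ is spherically complete with value group $\R$.}

Every finite subset of $\Gamma$ is then contained in the vertex set of a model. For a rational function $\varphi$ on $\Gamma$, twisting by a vertical divisor gives an extension $\calL(\varphi)$ of $L$ for which $\nu$ is replaced by $\nu+\varphi$. Its multidegree is $\mdeg\calL_k-\div\varphi$.

A \emph{lift} of $D=x_1+\cdots+x_n$ is a divisor $\widetilde D=p_1+\cdots+p_n$ with $p_j\in X(K)$ and $\tau(p_j)=x_j$. It is \emph{general} if the reductions of the $p_j$ avoid a suitable proper closed subset of $\prod_j C_{x_j}$. We have
\begin{equation}\label{eq_lift}
-\log\Vert w(p_1,\ldots,p_n)\Vert\geq\Delta_w(D) \ ,\qquad\text{with equality for general lifts.}
\end{equation}

Let $s_0,\ldots,s_d$ be a basis of a subspace $U\subseteq V$, and let $\widetilde D$ be a general lift of $D\in\Gamma_d$. Up to a scalar there is a unique non-zero section $s_{\widetilde D}=\sum_i c_is_i$ in $U$ that vanishes on $\widetilde D$. By Cramer's rule,
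\begin{equation}\label{eq_cramer}
(\val c_0,\ldots,\val c_d)=\Phi_{(s_0,\ldots,s_d)}(D)\qquad\text{in }\R^{d+1}/\R(1,\ldots,1) \ .
\end{equation}
All our arguments recover information about $D$ from the left hand side.

\subsection{Burnable divisors}
Subsets of $\Gamma$ are understood to have finitely many components. A non-empty closed set $Y\subseteq\Gamma$ \emph{fires} for a divisor $A$ if $A(x)\geq\outdeg_Y(x)$ for all $x\in Y$. Here $\outdeg_Y(x)$ counts the tangent directions at $x$ that leave $Y$. With Dhar's algorithm in mind, we call $A$ \emph{burnable} if no set fires. If $A$ is burnable and $A'\leq A$, then $A'$ is burnable.

Let $S\subseteq\Gamma$ be finite and non-empty. A divisor is \emph{$S$-reduced} if it is effective outside $S$ and no set disjoint from $S$ fires. Given $A$ and $\theta\in\R^S$, there is a unique rational function $\varphi$ with $\varphi\vert_S=\theta$ for which $A+\div\varphi$ is $S$-reduced. This is the existence and uniqueness of reduced divisors \cite{BN,MZ}, applied to the graph in which $S$ is identified to a point. If a class is not effective, its $\{x\}$-reduced representative is negative at $x$ and hence burnable.

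\begin{lemma}\label{lemma_vanishing}
Let $M$ be a line bundle on $\calX_k$. If $K_\Gamma-\mdeg M$ is burnable, then $H^1(\calX_k,M)=0$.
\end{lemma}

\begin{proof}
Otherwise $\omega\otimes M^{-1}$ has a non-zero section. The components on which it does not vanish identically span an induced subgraph $Y$. The section vanishes at all nodes that leave $Y$, so $Y$ fires.
\end{proof}

\section{Tropically very ample line bundles}\label{section_criterion}

\subsection{Newton polygons}

\begin{lemma}\label{lemma_newton}
Fix a model to which $L$ extends and a subspace $U\subseteq V$ of dimension $d+1$. There is a finite family $s$ in $U$ such that $\Phi_s(D)$ determines the restriction of $\tau_\ast\div(s_{\widetilde D})$ to the open edges. The position of each simple point of this restriction is the value at $D$ of one of finitely many functions $\Delta_I-\Delta_J+\mathrm{const}$.
\end{lemma}

\begin{proof}
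On each edge only finitely many Laurent coefficients $\lambda_a\colon U\rightarrow K$ can contribute to the Newton polygon of a section. Include in $s$ a basis of $\ker\lambda_a$ for every non-zero such form. If we take the coefficients of $s_{\widetilde D}$ to be the signed minors, then $\lambda_a(s_{\widetilde D})$ is a fixed non-zero multiple of the determinant of this basis at $\widetilde D$. So $\Phi_s(D)$ determines the numbers $\val\lambda_a(s_{\widetilde D})$ up to a common constant, and with them the valuations of the zeros. A simple zero lies at $\val\lambda_a(s_{\widetilde D})-\val\lambda_{a+1}(s_{\widetilde D})$ for some $a$.
\end{proof}

\subsection{Sections concentrated at a point}

\begin{proposition}\label{prop_local}
Let $L$ be tropically $d$-very ample. Let $D\in\Gamma_d$ and $x\in\Gamma$, and set $m=D(x)$. There is a subspace $U\subseteq V$ of dimension $d+1$ with a basis $s$ such that the following hold.
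\begin{enumerate}[(a)]
\item If $\Phi_s(D')=\Phi_s(D)$, then $D'(x)\leq m$.
\item Let $B$ be a sufficiently small open ball around $x$. For all $D_1$ close enough to $D$, the divisors $\tau_\ast\div(s_{\widetilde D_1})$ and $D_1$ agree on $B-\{x\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By hypothesis there is an effective divisor $F$ of degree $h^1(L)$ such that the class of $K_\Gamma-\tau_\ast L-F+D+x$ is not effective. For a lift $\widetilde F$, the line bundle $L(\widetilde F)$ is non-special, so by Riemann--Roch it has the same sections as $L$. It suffices to prove the statement for $L(\widetilde F)$. We may thus assume $F=0$.

Write $D=mx+D_0$ and let $A$ be the $\{x\}$-reduced representative of $K_\Gamma-\tau_\ast L+D_0$. Then $A(x)\leq-m-2$. Choose a model whose vertices include $x$ and $\supp D$, together with an extension $\calL$ of multidegree $K_\Gamma-A+D_0$. Let $Z_0$ be a reduced divisor of smooth points of $\calX_k$ with multidegree $D_0$. By Lemma~\ref{lemma_vanishing} we have $H^1\big(\calL_k(-Z_0)\big)=0$. Hence $H^1(\calL_k)=0$, and there are sections $t_1,\ldots,t_{d-m}$ of $\calL$ whose reductions restrict to a basis on $Z_0$. They then do so for general $Z_0$ as well.

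The sections of $\calL_k$ that vanish on all components other than $C_x$ form the space $H^0(C_x,N)$, where $N$ is $\calL_k\vert_{C_x}$ twisted down by the nodes. We have
\begin{equation*}
\deg N=2g_x-2-A(x)\geq 2g_x+m \ .
\end{equation*}
So every effective divisor of degree $m+1$ on $C_x$ imposes independent conditions on $H^0(N)$. Only finitely many effective divisors of degree at most $m+1$ are supported on the nodes. A general subspace $P\subseteq H^0(N)$ of dimension $m+1$ therefore has the following property:
\begin{itemize}
\item[$(\ast)$] no non-zero element of $P$ vanishes, as a section of $N$, on a divisor of degree $m+1$ that consists of nodes and general points.
\end{itemize}
Lift a basis of $P$ to sections $p_0,\ldots,p_m$ of $\calL$ and put $s=(p_0,\ldots,p_m,t_1,\ldots,t_{d-m})$. We scale all sections $\sum c_ap_a+\sum b_jt_j$ so that the least valuation of a coefficient is zero. Restricting the reduction of $s_{\widetilde D}$ to $Z_0$ shows that
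\begin{equation}\label{eq_small}
\val b_j>0\qquad\text{for all } j \ .
\end{equation}

(a) By \eqref{eq_cramer} the inequalities \eqref{eq_small} also hold for $s_{\widetilde D'}$. Its reduction is thus a non-zero element of $P$ that vanishes at $D'(x)$ general points. Now apply $(\ast)$.

(b) By \eqref{eq_cramer} and continuity, \eqref{eq_small} holds uniformly for $D_1$ near $D$. Put $\varphi=\nu(s_{\widetilde D_1})$. Then $\varphi(x)=0$, and there is a $\gamma>0$, independent of $D_1$, with $\varphi\geq\gamma$ at all other vertices. Along an edge leaving $x$ the function $\varphi$ is concave, with initial slope at most $M=\deg\calL_k\vert_{C_x}$. Let the radius of $B$ be less than $\gamma/M$ and less than all edge lengths. Then the slope of $\varphi$ is at least one on the part of the edge in $B$, since otherwise $\varphi<\gamma$ on the whole edge.

Let $\eta$ be the node of this edge. Let $m_\eta\leq n_\eta$ be the numbers of points of $D_1$ and of $\tau_\ast\div(s_{\widetilde D_1})$ on the part of the open edge in $B$. The slope drops by one at each zero, so the initial slope is at least $n_\eta+1$. Thus the reduction of $s_{\widetilde D_1}$ is a non-zero element of $P$ that vanishes to order at least $n_\eta$ at $\eta$ as a section of $N$. It also vanishes at $D_1(x)$ general points. For $D_1$ close to $D$ we have $D_1(x)+\sum_\eta m_\eta=m$, so $(\ast)$ forces $n_\eta=m_\eta$ for all $\eta$.
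\end{proof}

\subsection{Proof of Theorem~\ref{thm_criterion}}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
Let $D\in\Gamma_d$. For every $x\in\supp D$ take the space $U$ of Proposition~\ref{prop_local}, and apply Lemma~\ref{lemma_newton} to it on a model having $x$ as a vertex. Choose the balls $B$ pairwise disjoint. On a small open neighborhood $O$ of $D$, every divisor has exactly $D(x)$ points in the ball around $x$. By part (b), the resulting finite family determines the points different from $x$, and their positions are given by Lemma~\ref{lemma_newton} whenever they are distinct. So this family is injective and unimodular on $O$.

Finitely many such sets $O_i$ cover $\Gamma_d$. The complement of $\bigcup_i O_i\times O_i$ in $\Gamma_d\times\Gamma_d$ is compact and consists of pairs $D\neq D'$. For such a pair choose $x$ with $D'(x)>D(x)$. By part (a) there are $d+1$ sections that separate $D$ from $D'$, and they also separate all nearby pairs. By compactness finitely many sections suffice.
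\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_cases}]
For $E\in\Gamma_{d+1}$, the class $K_\Gamma-\tau_\ast L+E$ has degree $a=2g+d-1-\deg L$. In case (i) this is negative. In case (ii) we may assume $a\geq 0$. The classes $\tau_\ast L$ for which some $K_\Gamma-\tau_\ast L+E$ is effective form the image of $\Gamma_{d+1}\times\Gamma_a$ under a piecewise affine map. This image has dimension at most $2g+2d-\deg L<g$. Outside of it, $L$ is non-special and tropically $d$-very ample. In case (iii) we have $h^1(L)=1$ and $r_\Gamma(E)=0$. So Theorem~\ref{thm_criterion} applies in all cases. Sharpness is proved in Proposition~\ref{prop_sharp}.
\end{proof}

\section{A uniform twist}\label{section_twist}

The extension of $L$ in Proposition~\ref{prop_local} depends on the whole divisor $D$, which is why Theorem~\ref{thm_criterion} comes without a bound on the number of sections. We now remove this dependence over a prescribed finite subset of $\Gamma$.

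\begin{lemma}[Minimum principle]\label{lemma_minimum}
Let $\psi$ and $\chi$ be rational functions and let $W\subseteq\Gamma$ be open and non-empty. Suppose that $A+\div\psi$ is burnable and that $A+\div\chi\geq0$ on $W$. Then the minimum of $\chi-\psi$ on $\overline W$ is attained at a point of $\overline W-W$.
\end{lemma}

\begin{proof}
Otherwise the set $Y$ of minimizers is a closed subset of $W$. At $x\in Y$ we have $\div(\chi-\psi)(x)\leq-\outdeg_Y(x)$. So $Y$ fires for $A+\div\psi$.
\end{proof}

We use the tropical Helly theorem \cite{BH,GM} in the following form. Consider finitely many subsets of $\R^S$, each closed under coordinatewise maximum and under addition of constant vectors. If any $\vert S\vert$ of them have a common point, then all of them do.

\begin{proposition}\label{prop_twist}
Let $S\subseteq\Gamma$ be finite and non-empty. Let $A$ be a divisor such that $A+E$ is not equivalent to an effective divisor for any effective $E$ of degree at most $d\vert S\vert$. Then there is a $\theta\in\R^S$ with the following property. If $E$ is effective of degree at most $d$, and $\varphi$ is the function with $\varphi\vert_S=\theta$ for which $A+E+\div\varphi$ is $S$-reduced, then $A+E+\div\varphi$ is burnable.
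\end{proposition}

\begin{proof}
For effective $E$ of degree at most $d\vert S\vert$, let $P(E)$ be the set of $\theta\in\R^S$ such that, for all $v\in S$ and $\epsilon>0$, there is a rational function $\psi$ with
\begin{equation*}
A+E+\div\psi\ \text{ burnable}, \qquad \psi(v)=\theta_v \ , \qquad \psi\leq\theta+\epsilon\ \text{ on } S \ .
\end{equation*}
It contains $\psi\vert_S$ whenever $A+E+\div\psi$ is burnable, so it is non-empty. It is closed and invariant under adding constants. It is also closed under maxima: for given $v$, use the function $\psi$ belonging to a vector that attains the maximum at $v$. Moreover $P(E+E')\subseteq P(E)$ for effective $E'$.

The set $P(E)$ is bounded modulo constants. Indeed, for $v'\in S$ fix $\chi$ such that $A+E+\div\chi$ is effective away from $v'$. Lemma~\ref{lemma_minimum} gives $\psi(v)-\psi(v')\leq\chi(v)-\chi(v')$ for all $\psi$ as above. Hence $\theta_v-\theta_{v'}\leq\chi(v)-\chi(v')$.

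Any $\vert S\vert$ of the sets $P(E)$ with $\deg E\leq d$ intersect, as they contain the set belonging to the sum of the divisors. By Helly's theorem and compactness, some $\theta$ lies in all of them.

Let $E$ and $\varphi$ be as in the statement, and suppose that $Y$ fires for $A+E+\div\varphi$. Then $Y$ contains a point $v\in S$. For small $\delta>0$ the function
\begin{equation*}
\chi=\varphi+\min\big(\dist(\cdot,Y),\delta\big)
\end{equation*}
satisfies $A+E+\div\chi\geq0$ on $W=\{\dist(\cdot,Y)<\delta\}$. Choose $\psi$ for this $v$ and some $\epsilon<\delta$. Lemma~\ref{lemma_minimum}, applied to $\varphi$ on $\Gamma-S$, gives $\varphi-\psi\geq-\epsilon$ everywhere. So $\chi-\psi\geq\delta-\epsilon>0$ on $\overline W-W$, while $(\chi-\psi)(v)=0$. This contradicts Lemma~\ref{lemma_minimum}.
\end{proof}

\section{Windows}\label{section_windows}

\begin{definition}
A \emph{window} is an open star $W\subseteq\Gamma$, consisting of a \emph{center} of genus zero and an open segment (an \emph{arm}) in each of its tangent directions, together with a rational function $f$. We require that the arms contain only two-valent points of genus zero, that $f$ vanishes outside $W$, and that $f$ decreases affinely from the center along every arm. The absolute values of these slopes must sum to at most three.
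\end{definition}

In this section $(W_1,f_1),\ldots,(W_q,f_q)$ are pairwise disjoint windows, and $L$ is non-special and tropically $17dq$-very ample.

\subsection{Interpolation}

\begin{proposition}\label{prop_interpolation}
There are rational functions $u_i$ on $X$ and non-zero rational sections $e_i$ of $L$, without poles over $W_i$ and with $\val u_i=f_i$ on $W_i$, that have the following property. Let $Q_1,\ldots,Q_q\in R[T]$ have degree at most $d$. Let $\widetilde E$ be an effective divisor of degree at most $d$ on $X$ that lies over the complement of the windows. Then there is an $s\in H^0\big(X,L(-\widetilde E)\big)$ with
\begin{equation}\label{eq_jet}
\val\big(s/e_i-Q_i(u_i)\big)\geq(d+1)f_i\quad\text{on }W_i\qquad\text{for }i=1,\ldots,q \ .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The metric.} Let $S$ consist of the centers and the outer endpoints of the arms, so that $\vert S\vert\leq4q$. Define a divisor $Z$ on $S$ by placing $4$ at every center, and $(d+1)a+1$ at the outer endpoint of every arm of slope $-a$. Then
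\begin{equation*}
\deg Z+d\vert S\vert\leq(7d+10)q\leq17dq \ .
\end{equation*}
Fix an extension $\calL$ of $L$ and put $A=K_\Gamma-\mdeg\calL_k$. Proposition~\ref{prop_twist} applies to $A+Z$. For $E=\tau_\ast\widetilde E$ it gives a function $\varphi_E$ such that $A+Z+E+\div\varphi_E$ is $S$-reduced and burnable. By uniqueness of reduced divisors, $\varphi_E$ does not depend on $E$ on the closures of the windows.

On each arm $A+\div\varphi_E$ is zero or a single point $y$. In the second case let $y'$ be the mirror image of $y$ in the arm. Add to $\varphi_E$ the function supported on the arm whose divisor is the sum of the two endpoints minus $y+y'$. Call the result $\varphi'_E$ and put $A_E=A+E+\div\varphi'_E$. Now $A_E\leq0$ on the arms. At a center $x$ of valence $n\leq3$ the set $\{x\}$ does not fire for $A+Z+E+\div\varphi_E$, so
\begin{equation*}
A_E(x)\leq(n-1)-4+n\leq n-2=K_\Gamma(x) \ .
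\end{equation*}
Let $f=\sum_if_i$. On a sufficiently fine model, let $\calL_E$ be $\calL(\varphi'_E)$ twisted down by the closure of $\widetilde E$, and put
\begin{equation*}
\calN_E=\calL_E\big(-(d+1)f\big)\subseteq\calL_E \ .
\end{equation*}
The multidegree $K_\Gamma-A_E$ of $\calL_E$ is non-negative on the windows, and the metric of $\calL_E$ over the windows is independent of $\widetilde E$.

\emph{Step 2: Vanishing.} The divisor $K_\Gamma-\mdeg\calN_{E,k}=A_E-(d+1)\div f$ is negative at the centers and non-positive on the arms. A set that fires for it is therefore disjoint from the windows. Outside the windows this divisor is at most $A+Z+E+\div\varphi_E$, by the choice of $Z$. So it is burnable, and $H^1(\calX,\calN_E)=0$ by Lemma~\ref{lemma_vanishing}.

\emph{Step 3: Local sections.} Let $Y_i\subseteq\calX_k$ be the union of the components whose vertices lie in $W_i$. The $Y_i$ are pairwise disjoint trees of rational curves. Let $\calM$ be a line bundle on $\calX$ with non-negative degrees on $Y_i$. Then $\calM\vert_{Y_i}$ has a section that vanishes at no node of $\calX_k$. After twisting by a horizontal divisor of large degree on the other components, this section extends to $\calX_k$ and lifts. We obtain a rational section of $\calM$ without poles over $W_i$ and of norm one on $W_i$. Taking $\calM=\calL(\varphi_0')$ gives $e_i$, and taking $\calM=\calO(-f_i)$ gives $u_i$. Neither depends on $\widetilde E$.

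The rational section $Q_i(u_i)e_i$ has no poles over $W_i$ and has norm at most one on $\overline W_i$. It is thus a regular section of $\calL_E$ near $Y_i$. The sheaf $\calL_E/\calN_E$ is supported on the disjoint union of the $Y_i$, so these local sections define a global section of it. By Step 2 this lifts to a section $s$ of $\calL_E$, which satisfies \eqref{eq_jet}.
\end{proof}

If $s\in V$ satisfies \eqref{eq_jet} on $W_i$, we say that $s$ \emph{has jet $Q_i$ on $W_i$}. This relation is $R$-linear.

\begin{lemma}\label{lemma_roots}
Let $\widetilde D$ be a general lift of a divisor $x_1+\cdots+x_n$ on $W_i$. Let $s$ be any section that vanishes on $\widetilde D$ and has a jet $Q$ on $W_i$ with non-zero reduction $\overline Q\in k[T]$. Then the multiset $\{f_i(x_j)\}$ is contained in the multiset of positive valuations of the roots of $Q$. In particular $T^n$ divides $\overline Q$.
\end{lemma}

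\begin{proof}
Write $\widetilde D=\sum p_j$. The reduction of $u_i$ at every point of $W_i$ is non-constant, because $f_i$ has a non-zero slope there. So we may assume that $\Vert e_i(p_j)\Vert=1$, that $\val u_i(p_j)=f_i(x_j)$, and that the $u_i(p_j)$ have pairwise distinct leading terms. These conditions do not involve $s$.

Let $h=f_i(x_j)>0$ and $Q=\sum c_aT^a$. The maximum principle for $s-Q(u_i)e_i$ gives
\begin{equation*}
\val Q\big(u_i(p_j)\big)\geq(d+1)h>\min_a(\val c_a+ah) \ .
\end{equation*}
So the leading term of $u_i(p_j)$ is a non-zero root of the initial form of $Q$ at $h$. The number of these roots, counted with multiplicity, is the number of roots of $Q$ of valuation $h$.
\end{proof}

\subsection{Points outside the windows}

\begin{lemma}\label{lemma_outside}
There are sections $r_1,\ldots,r_d$ with jet zero on all windows such that the following holds. Let $\widetilde E$ be a general lift of an effective divisor $E$ of degree $n\leq d$ outside the windows. Then $r_1,\ldots,r_n$ are linearly independent on $\widetilde E$, and every section that has a jet on each window agrees on $\widetilde E$ with an $R$-linear combination of them.
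\end{lemma}

\begin{proof}
The sections with jet zero on all windows form the unit ball $\Lambda$ of a norm on $V$. By our assumptions on $K$, it is a free $R$-module of rank $h^0(L)\geq d$. For $n\leq d$ let $\Delta_{\min}$ be the minimum of the functions $\Delta_w$, where $w$ runs through the wedge products of $n$ elements of a fixed basis of $\Lambda$. Then $\Delta_w\geq\Delta_{\min}$ for all non-zero $w\in\bigwedge^n\Lambda$.

Subdivide the products of $n$ edges into polyhedra on which $\Delta_{\min}$ is affine, and pick an interior point in each. If the classes of $r_1,\ldots,r_d$ in $\Lambda/\frakm\Lambda$ are general, then $\Delta_{r_1\wedge\cdots\wedge r_n}=\Delta_{\min}$ at these finitely many points, for all $n$. A concave function that lies above an affine function and touches it at an interior point is equal to it. So equality holds on all of $\Gamma_n$.

By \eqref{eq_lift} and Cramer's rule, every element of $\Lambda$ agrees on $\widetilde E$ with an $R$-linear combination of $r_1,\ldots,r_n$. By Proposition~\ref{prop_interpolation}, a section with arbitrary jets differs from an element of $\Lambda$ by a section that vanishes on $\widetilde E$.
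\end{proof}

\subsection{Reading all windows at once}

\begin{proposition}\label{prop_read}
There is a family $s$ of $8d+6\lceil\log_4q\rceil+1$ sections such that $\Phi_s(D)$ determines, for every $i$, the multiset of values of $f_i$ at the points of $D$ in $W_i$. If these values are distinct, each of them is of the form $\Delta_I(D)-\Delta_J(D)$.
\end{proposition}

\begin{proof}
\emph{Step 1: A code.} Put $b=\lceil\log_4q\rceil$ and $\ell=3(d+b)$. A Hamming ball of radius $d-1$ in $\{0,1\}^\ell$ has at most $4^d(5/4)^\ell$ elements. The greedy argument of Gilbert and Varshamov therefore gives at least $(8/5)^\ell4^{-d}\geq4^b\geq q$ words at mutual distance at least $d$. The graphs of $q$ such words are subsets $J_1,\ldots,J_q$ of $J=\{1,\ldots,\ell\}\times\{0,1\}$ with
\begin{equation*}
\vert J_i-J_h\vert\geq d\qquad\text{for }h\neq i \ .
\end{equation*}

\emph{Step 2: The sections.} Using Proposition~\ref{prop_interpolation}, we let $s$ consist of
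\begin{itemize}
\item sections $p_0,\ldots,p_d$, where $p_a$ has jet $T^a$ on every window;
\item sections $t_j$ for $j\in J$, where $t_j$ has jet $\sum_{a<d}\gamma_{h,a,j}T^a$ on $W_h$; and
\item the sections $r_1,\ldots,r_d$ of Lemma~\ref{lemma_outside}.
\end{itemize}
Here $\gamma_{h,a,j}=0$ for $j\in J_h$, and the other $\gamma_{h,a,j}\in R$ have general reductions. These are $8d+6b+1$ sections.

Fix $i$ and $D$. Let $m_h$ be the number of points of $D$ in $W_h$, and let $n$ be the number of points outside the windows. For $h\neq i$ choose pairwise disjoint subsets of $J_i-J_h$ of size $m_h$, and let $J'$ be their union. Consider the square matrix $(\overline\gamma_{h,a,j})$ whose rows are the pairs $(h,a)$ with $h\neq i$ and $a<m_h$, and whose columns are the $j\in J'$. Its determinant is a non-zero polynomial in the free entries. Only finitely many such matrices occur, so we may assume that all of them are invertible.

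\emph{Step 3: The dominant coefficients.} Consider a combination of $d+1$ sections
\begin{equation}\label{eq_combination}
y=\sum_{a=0}^{m_i}c_ap_a+\sum_{j\in J'}b_jt_j+\sum_{l=1}^n\beta_lr_l \ ,
\end{equation}
with coefficients in $R$, not all in $\frakm$. Since $J'\subseteq J_i$, it has jet $Q=\sum c_aT^a$ on $W_i$. We claim that, if $y$ vanishes on a general lift $\widetilde D$, then some $c_a$ is a unit.

Suppose that all $c_a$ lie in $\frakm$. For $h\neq i$, the jet of $y$ on $W_h$ then reduces to $\sum_a\big(\sum_j\overline b_j\overline\gamma_{h,a,j}\big)T^a$. By Lemma~\ref{lemma_roots} this is divisible by $T^{m_h}$. By Step 2 all $b_j$ lie in $\frakm$. Restricting to the part of $\widetilde D$ outside the windows and applying Lemma~\ref{lemma_outside}, we find that all $\beta_l$ lie in $\frakm$ as well. This contradiction proves the claim.

The $d+1$ sections in \eqref{eq_combination} are linearly independent. Otherwise, by the claim, the zero section would have a jet with non-zero reduction on $W_i$, contrary to Lemma~\ref{lemma_roots}.

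\emph{Step 4: Conclusion.} Take $y=s_{\widetilde D}$. Since $\deg Q\leq m_i$, Lemma~\ref{lemma_roots} shows that the valuations of the roots of $Q$ are exactly the values of $f_i$ at the points of $D$ in $W_i$. If they are distinct, they are the numbers $\val c_{a-1}-\val c_a$, which have the required form by \eqref{eq_cramer}.

Now suppose $\Phi_s(D')=\Phi_s(D)$, and form $s_{\widetilde D'}$ from the same $d+1$ sections. By \eqref{eq_cramer} its jet on $W_i$ has the same Newton polygon as $Q$. By Lemma~\ref{lemma_roots} the multiset belonging to $D'$ is contained in the one belonging to $D$. Exchanging $D$ and $D'$ gives equality.
\end{proof}

\section{Counting sections}\label{section_count}

\subsection{Multiplicities at the vertices}
Vertices of positive genus or of large valence are not centers of windows. We handle them by splitting off a pencil from $L$.

\begin{lemma}\label{lemma_vertices}
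Let $G$ be a loopless model of $\Gamma$ with $\varepsilon$ edges, and suppose that $\deg L\geq2g+q+d$. There is a family of at most $2d\lceil\varepsilon/q\rceil$ sections that separates any two distinct divisors in $\Gamma_d$ that agree on the open edges of $G$.
\end{lemma}

\begin{proof}
Choose a rooted spanning tree of $G$. For an edge $e$ of the tree, let $V_e$ be the set of vertices that $e$ separates from the root. Partition the edges of the tree into at most $\lceil\varepsilon/q\rceil$ groups of size at most $q$. For one group $e_1,\ldots,e_n$ we construct $2d$ sections.

Let $\delta>0$ be small. Define $\varphi$ on the vertices by $\varphi=\delta\sum_i(d+1)^{-i}\mathbf 1_{V_{e_i}}$. Extend it to be constant on the tree edges outside the group. On every other edge let it be constant apart from one interior segment of slope $\pm1$, possibly of length zero. Then $\div\varphi=P'-P$, where each of $P$ and $P'$ has exactly one point in the interior of every $e_i$ and of every edge outside the tree. Pass to a model having these points as vertices, and put $H=\sum_vg_v\,v$.

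Let $Z$ be a general effective divisor of multidegree $P+H$ on $\calX_k$. A section of $\omega(-Z)$ vanishes on the rational components given by $P$. Its residues thus form a cycle supported on the tree, so they vanish. It is then a regular form on each $C_v$ with $g_v$ general zeros, and hence it is zero. So $\calO(Z)$ has $H^1=0$ and has a section that is non-zero on every component. These properties hold together on an open subset of the irreducible variety of line bundles of multidegree $P+H$. The same is true for $P'+H$, and twisting by $-\varphi$ identifies the two varieties.

Lift a line bundle lying in both open sets to $\calA$ on $\calX$, and lift the two sections to sections $z$ of $\calA$ and $z'$ of $\calA(-\varphi)$. Then $\val(z'/z)=\varphi$ at all vertices. As $\deg\calA_K\leq g+q$, the line bundle $L\otimes\calA_K^{-1}$ has linearly independent sections $y_1,\ldots,y_d$. We take the $2d$ sections $zy_j$ and $z'y_j$. They satisfy
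\begin{equation*}
\Delta_{z'y_1\wedge\cdots\wedge z'y_d}(D)-\Delta_{zy_1\wedge\cdots\wedge zy_d}(D)=\sum_{x\in\Gamma}D(x)\val(z'/z)(x) \ .
\end{equation*}
Suppose that $D$ and $D'$ agree on the open edges and are not separated. Then
\begin{equation*}
\sum_i(d+1)^{-i}(D-D')(V_{e_i})=0 \ .
\end{equation*}
The integers $(D-D')(V_{e_i})$ have absolute value at most $d$, so they all vanish. If this holds for all groups, then $D=D'$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm_basis} and~\ref{thm_count}}

\begin{proof}[Proof of Theorem~\ref{thm_count}]
Identify each open edge of $G$ with an interval $(0,l)$. It becomes a window for each of the two functions
\begin{equation*}
f(t)=\min(t,l-t)\qquad\text{and}\qquad f'(t)=\min(2t,l-t) \ .
\end{equation*}
This gives two systems of $\varepsilon$ disjoint windows. Split each system into $\lceil\varepsilon/q\rceil$ groups of size at most $q$ and apply Proposition~\ref{prop_read} to every group. On a dense subset of $\Gamma_d$ all points of the divisor lie on open edges and have distinct values of $f$. As $f$ has slopes $\pm1$, the resulting family is unimodular.

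Suppose that $D$ and $D'$ have the same image, and let $\mu$ be the restriction of $D-D'$ to an open edge. Its pushforwards under $f$ and $f'$ vanish. The first condition makes $\supp\mu$ symmetric. Suppose $\mu\neq0$, and let $t\leq l/2$ be the least point of the support. Then $l-t\in\supp\mu$. The fiber of $f'$ over $t$ is $\{t/2,\,l-t\}$, so $t/2\in\supp\mu$, a contradiction. Hence $D$ and $D'$ agree on the open edges.

In case (i) we add the sections of Lemma~\ref{lemma_vertices}. In case (ii) the balls of a small radius $\delta$ around the vertices $v$, with the functions $\max\big(\delta-\dist(\cdot,v),0\big)$, form a third system of at most $\varepsilon+1$ disjoint windows. Applying Proposition~\ref{prop_read} to it recovers $D(v)$ as the multiplicity of the value $\delta$. In both cases the family is injective, and its size obeys the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_basis}]
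Subdividing the loops of the minimal skeleton gives a loopless model with $\varepsilon+1\leq4g$. Put $q=480d$, so that $17dq=8160d^2$. For $E$ of degree $17dq+1$ the class $K_\Gamma-\tau_\ast L+E$ has negative degree. So Theorem~\ref{thm_count}(i) applies. We have $\lceil\log_4q\rceil\leq d+4$, and therefore
\begin{equation*}
3\big(8d+6\lceil\log_4q\rceil+1\big)\leq42d+75\leq q/4 \ .
\end{equation*}
We obtain a faithful family with at most
\begin{equation*}
\Big(\frac{4g}{q}+1\Big)\frac q4=g+120d\leq\deg L-g+1=h^0(L)
\end{equation*}
members. Lemma~\ref{lemma_reductions} turns it into a faithful basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_general}]
Put $\lambda=d+\log g\leq dg$ and $q=\big\lceil c\sqrt{g\lambda/d}\,\big\rceil$ for a constant $c\geq2$. Then $q\leq2cg$, so the bound in Theorem~\ref{thm_count} is $O\big(\log c\cdot\sqrt{d\lambda g}\big)$ with an absolute implied constant. For large $c$ it is at most $34dq$, because $dq\geq c\sqrt{d\lambda g}$. Choose $C$ so that the hypothesis implies $\deg L\geq g+34dq+1$. By the proof of Corollary~\ref{cor_cases}(ii), a tropically general $L$ is then non-special and tropically $17dq$-very ample, and $h^0(L)>34dq$. We conclude by Theorem~\ref{thm_count}(ii) and Lemma~\ref{lemma_reductions}.
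\end{proof}

\section{Lower bounds}\label{section_lower}

\begin{proposition}\label{prop_sharp}
For all $g\geq1$ and $d\geq1$ there are a curve of genus $g$, a skeleton $\Gamma$, and a line bundle of degree $2g+d-1$ that has no faithful family on $\Gamma_d$. For $g\geq2$ there is such an example of degree $2g+d-2$ with $\Gamma$ minimal.
\end{proposition}

\begin{proof}
Let $C$ be a smooth curve of genus $g$ over $k$ with a double cover of $\mathbb P^1$ that is ramified at $\eta$. Put $N=2g+d-1$ and lift $\big(C,\calO(N\eta)\big)$ to $R$. Let $\Gamma$ be a segment leaving the vertex of $C$ in the direction $\eta$. The vanishing orders at $\eta$ of sections of $\calO(N\eta)$ are the numbers $N-h$ with
\begin{equation*}
h\in\{0,2,\ldots,2g\}\cup\{2g+1,\ldots,2g+d-1\} \ .
\end{equation*}
The second set has only $d-1$ elements. So, if $a_1>\cdots>a_d$ are the vanishing orders of the reduction of a $d$-dimensional space of sections, then $a_1\equiv N\pmod 2$. For small $0<t_1<\cdots<t_d$, the determinant of a basis with these orders has a unique term of least valuation. Hence $\Delta_I=\sum_ja_jt_j+\text{const}$ there. In every difference $\Delta_I-\Delta_J$ the coefficient of $t_1$ is thus even, and no finite family is unimodular.

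For the second statement let $C$ have genus $g-1$ and put $N=2g+d-2$. Attach an elliptic curve at $\eta$, and extend $\calO(N\eta)$ by a non-trivial line bundle of degree zero. Smooth the resulting stable curve and lift the line bundle. All reductions of sections vanish on the elliptic curve, so they lie in $H^0\big(C,\calO((N-1)\eta)\big)$. Since $N-1=2(g-1)+d-1$, the previous argument applies to the edge of the minimal skeleton.
\end{proof}

\begin{example}\label{ex_tree}
Let $d=1$ and $g\geq3$. Let $X$ be a Mumford curve whose skeleton is a trivalent tree with a loop attached to each of its $g$ leaves. Let $L$ be tropically general of degree $g+n$ with $n\geq3$. Then $h^0(L)=n+1$, and $L$ has a faithful family by Corollary~\ref{cor_cases}(ii).

By generality, every effective divisor in the class $\tau_\ast L$ has a point on every loop. The slope of $\val(s/s')$ at a point of a leaf edge is, up to sign, the difference between the numbers of zeros of $s$ and of $s'$ beyond that point. So a faithful family must contain, for each leaf, a section with at least two zeros on the union of the open leaf edge and its loop. One section can do this for at most $n$ leaves. A faithful basis can therefore exist only if $n(n+1)\geq g$.
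\end{example}

\section{Open questions}

\subsection{The additive term}
Let $c(d)$ be the least integer such that Theorem~\ref{thm_basis} holds in all genera under the hypothesis $\deg L\geq2g+c(d)$. We have shown that $d-1\leq c(d)\leq(100d)^2$.

\begin{question}
Does $c(d)$ grow quadratically in $d$?
\end{question}

\subsection{Special line bundles}
Proposition~\ref{prop_twist} uses that $L$ is non-special. Theorem~\ref{thm_count} therefore says nothing about the canonical embedding, although Theorem~\ref{thm_criterion} does.

\begin{question}
Does $H^0(X,\omega_X)$ have a basis that is faithful on $\Gamma_d$ as soon as the gonality of the minimal skeleton $\Gamma$ exceeds a bound depending only on $d$?
\end{question}

\end{document}
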